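\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\les}{\lessapprox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Almost linear growth for Zakharov]{Almost linear growth of low regularity solutions to the one-dimensional Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliander, Holmer and Tzirakis showed that the 1d Zakharov system is globally well-posed for $(u,n,\partial_tn)\in L^2\times H^{-1/2}\times H^{-3/2}$, with an exponential bound on the wave component. We replace that bound by $\la t\ra\exp(C\sqrt{\log\la t\ra})$, for data of any size. The power of $t$ is optimal. The proof combines almost conservation laws that are localized in time frequency with a Morawetz estimate along the characteristics of the wave equation.
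\end{abstract}

\maketitle

\section{Introduction}

We study the long time behavior of rough solutions $u:\mathbb R\times\mathbb R\to\mathbb C$, $n:\mathbb R\times\mathbb R\to\mathbb R$ of the Zakharov system
\begin{equation}\label{Z}
\left\{\begin{aligned}
&i\partial_tu+\partial_x^2u=nu,\\
&\partial_t^2n-\partial_x^2n=\partial_x^2|u|^2,\\
&(u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1).
\end{aligned}\right.
\end{equation}
The flow preserves the mass $\int|u|^2\,dx$. When it is finite, the Hamiltonian
$$\int\big(|\partial_xu|^2+n|u|^2+\tfrac12n^2+\tfrac12(\partial_x^{-1}\partial_tn)^2\big)\,dx$$
is preserved as well.

Following Bourgain and Colliander \cite{BC}, Ginibre, Tsutsumi and Velo \cite{GTV} proved local well-posedness in a range of spaces $H^k\times H^s\times H^{s-1}$ whose lowest point is $(k,s)=(0,-\frac12)$. Holmer \cite{Hol} showed that the flow map is not $C^2$ when $s<-\frac12$. Pecher \cite{Pec01,Pec05} obtained global solutions of infinite energy for $k>\frac56$ by modifying the Hamiltonian. Colliander, Holmer and Tzirakis \cite{CHT} then reached $(0,-\frac12)$ using only the mass. They showed that the norm of $n$ needs a fixed amount of time to double, and so grows at most like $e^{C|t|}$.

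Polynomial bounds below the energy space are known when $u$ has positive regularity; see \cite{Pec01}, and \cite{Kis,Wan} in two dimensions. We know of no improvement of the exponential bound for $L^2$ data. Our result determines the growth exponent in this class.

\begin{theorem}\label{T}
There is an absolute constant $C$ with the following property. If $\|u_0\|_{L^2}+\|n_0\|_{H^{-1/2}}+\|n_1\|_{H^{-3/2}}\le\cD$, then the global solution of \eqref{Z} satisfies, for all $t\in\mathbb R$,
$$\|n(t)\|_{H^{-1/2}}+\|\partial_tn(t)\|_{H^{-3/2}}\le C_{\cD}\,\la t\ra\exp\big(C\sqrt{\log\la t\ra}\big).$$
In particular the left side is $O(\la t\ra^{1+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

\begin{remark}
The exponent $1$ cannot be lowered. Take $u_0=n_0=0$ and $\hat n_1(\xi)=|\xi|^{-1/2}|\log|\xi||^{-1}\mathbf 1_{|\xi|\le1/2}$. Then $u=0$ and $\hat n(t)=\xi^{-1}\sin(t\xi)\hat n_1$, so $\|n(t)\|_{H^{-1/2}}\gtrsim t/\sqrt{\log t}$ for large $t$.
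\end{remark}

\begin{remark}
We do not prove the endpoint bound $O(\la t\ra)$. Nor do we decide whether $n$ minus its free evolution grows more slowly. The sign of the coupling is used in \eqref{wavemom}, so, unlike \cite{CHT}, we make no claim when $nu$ is replaced by $-nu$.
\end{remark}

\subsection{Outline of method}
Write $n=n_++n_-$ for the right and left moving waves, $D=-i\partial_x$, and $H=D^2+n$. In a resonant interaction, a Schr\"odinger wave of frequency $\xi$ is reflected and exchanges energy with a sound wave of frequency close to $2\xi$. This suggests that
$$\la f(H)u,u\ra+\sum_\pm\la f'(D^2/4)n_\pm,n_\pm\ra$$
is almost conserved. For $f(\lambda)=\lambda$ this is the Hamiltonian. For bounded $f$, the first term is controlled by the mass, so the second stays bounded too. Since $Hu=i\partial_tu$, we use $f(i\partial_t)$ in place of $f(H)$. No normal form corrections are then needed.

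Let $\kappa$ be a little larger than the length of the time interval. One choice of $f$ shows that the part of $n$ at frequencies below $\kappa$ has $L^2$ norm about $\kappa$ at most. Smoothed step functions $f$ control $n$ on each higher frequency window of length $\kappa$.

The hardest error comes from two high frequency sound waves acting on a concentrated low frequency part of $u$. To handle it we need $L^\infty$ bounds on $n$. These follow from a Morawetz estimate for $u$ along the lines $x\mp t=\text{const}$, valid on the whole time interval. That estimate in turn depends on the $L^\infty$ bounds at lower frequencies, but only linearly and with a small coefficient. We iterate about $\sqrt{\log\kappa}$ times, which produces the subpolynomial factor in Theorem \ref{T}.

Several ideas are borrowed. The local theory is that of \cite{GTV,CHT}. Truncating the Hamiltonian is the idea of the $I$-method \cite{CKSTT}, and the step function laws are versions of the Manley--Rowe relations \cite{MR}. Koch and Tataru \cite{KT} combined frequency localized energy and local energy estimates for the cubic NLS. Time derivatives replace space derivatives in the modified energies of \cite{PTV}.

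\section{Basic estimates for the rescaled system}

By time reversal and the continuous dependence proved in \cite{CHT}, we may take $t\ge0$ and Schwartz data with $\hat n_1=0$ near the origin. The solution is then smooth, with values in $H^\infty$. Let $n_{1L}$ be the part of $n_1$ at frequencies $|\xi|\le1$, cut off smoothly. As in \cite{CHT}, we have $n=n_++n_-$ with $n_\pm$ real,
$$(\partial_t\pm\partial_x)n_\pm=\mp\tfrac12\partial_x|u|^2+\tfrac12n_{1L},\qquad\|n_\pm(0)\|_{H^{-1/2}}\lesssim1.$$

For small $\alpha=1/\kappa$, replace $u$ by $\alpha^{1/2}u(\alpha^2t,\alpha x)$ and $n_\pm$ by $\alpha^2n_\pm(\alpha^2t,\alpha x)$. Put $V=n_++n_-$, $v=n_+-n_-$, $\rho=|u|^2$ and $\cL=i\partial_t+\partial_x^2$. The system becomes
\begin{equation}\label{R}
\cL u=Vu,\qquad(\partial_t\pm\alpha\partial_x)n_\pm=\mp\tfrac12\alpha^2\rho_x+\tfrac12\ell,
\end{equation}
where $\ell=\alpha^4n_{1L}(\alpha x)$ has frequencies $|\xi|\le\alpha$. We have
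\begin{equation}\label{data}
\|u(t)\|_{L^2}\lesssim1,\qquad\|n_\pm(0)\|_{H^{-1/2}}\lesssim\alpha,\qquad\|\ell\|_{L^2}\lesssim\alpha^{7/2},
\end{equation}
and also $V_t=-\alpha v_x+\ell$ and $v_t=-\alpha V_x-\alpha^2\rho_x$.

\subsection*{Notation}
With absolute constants $C_1,C_2\ge1$ to be chosen, set
$$L=\log\tfrac1\alpha,\qquad B=e^{C_1\sqrt L},\qquad\delta=B^{-C_2},\qquad T=\delta^6\alpha^{-3}.$$
Constants in $\lesssim$ may depend on $\cD$. We write $X\les Y$ for $X\le B^CY$, where $C$ is absolute and independent of $C_1,C_2$. We take $\alpha$ so small that $L\le B$, that $\delta\ge\alpha^{1/100}$, and that $\lesssim$ implies $\les$. Constants describing Fourier supports are absolute. So are the small constant $c$ and the large threshold $K_0$, which are adjusted finitely many times.

Let $(\lambda,\xi)$ be the symbols of $(i\partial_t,D)$, so that $\cL$ has symbol $\sigma=\lambda-\xi^2$. For waves we write $(\omega,\eta)$ instead. Fix smooth even functions $\chi,\theta\ge0$. Here $\chi\le1$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, while $\theta$ is supported in $(-1,1)$ and its integer translates sum to $1$. Sums over $J,K$ are dyadic. Define
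\begin{gather*}
P_k=\theta(D-k),\qquad\Pi_{\le K}=\chi(D/K),\qquad\Pi_K=\Pi_{\le K}-\Pi_{\le K/2},\\
Q_J=\chi(i\partial_t/J^2),\qquad\theta_j=\theta(\operatorname{sgn}(\lambda)|\lambda|^{1/2}-j),
\end{gather*}
with $\Pi_1=\Pi_{\le1}$. Let $p_j=\chi((|\xi|-j)/2)$ for $j>0$ and $p_j=0$ for $j<0$. We identify multipliers with their symbols.

Let $I$ run over a partition of the time axis into intervals of length $1/\alpha$, and put
\begin{gather*}
\|F\|_\cS^2=\sum_I\|F\|_{L^\infty_xL^2_I}^2,\qquad\|F\|_\cN^2=\sum_I\|F\|_{L^1_xL^2_I}^2,\qquad\|F\|_*=\sum_l\|P_lF\|_\cS,\\
\|h\|_\cM=\sup_I\|h\|_{L^2_xL^\infty_I},\qquad\|h\|_\cA=\sup_t\Big(\sum_k\|P_kh(t)\|_{L^\infty}^2\Big)^{1/2}.
\end{gather*}
Norms $L^p_yL^q_t$ refer to the coordinates $y=x\mp\alpha t$, with either sign, and $\|F\|_\cG=\max_\pm\|F\|_{L^\infty_yL^2_t}$. Unlabeled $L^p$ norms of functions of $(t,x)$ are space-time norms. Translations are uniformly bounded in all these norms, and hence so are multipliers whose kernels are bounded in $L^1$.

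The inequalities of H\"older and Bernstein give
\begin{gather}
\|hF\|_{L^2}\le\|h\|_\cM\|F\|_\cS,\qquad\|hF\|_\cN\le\|h\|_\cM\|F\|_{L^2},\notag\\
\|P_lF\|_\cG\lesssim\|P_lF\|_\cS\lesssim\|P_lF\|_{L^2}.\label{bern}
\end{gather}
Grouping the $P_kh$ into windows of $J$ consecutive indices and using orthogonality gives
\begin{equation}\label{window}
\|h\,\Pi_{\le J}F\|_{L^2}\lesssim J^{1/2}\|h\|_\cA\|F\|_{L^2},\qquad\|\Pi_{\le J}h\|_{L^\infty}\lesssim J^{1/2}\|h\|_\cA.
\end{equation}
Call $h$ \emph{admissible} if $\|P_kh\|_\cM\les(\alpha\la k\ra)^{1/2}$ for all $k$. For such $h$, orthogonality in $k$ yields
\begin{equation}\label{adm}
\|\Pi_{\le K}h\cdot F\|_{L^2}\les\alpha^{1/2}K\|F\|_*,\qquad\|\Pi_{\le K}h\|_{L^\infty}\les\alpha^{1/2}K^{3/2}.
\end{equation}

\subsection*{The bootstrap hypothesis}
From now on we assume that $t_1\le T$ and that, for $0\le t\le t_1$ and all $k$,
\begin{equation}\label{H}
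\|P_kn_\pm(t)\|_{L^2}\le B(\alpha\la k\ra)^{1/2},\qquad\|n_\pm(t)\|_{H^{-1/2}}\le1.
\end{equation}
Our goal is to improve both bounds by a factor $\frac12$ at $t=t_1$. Outside $[0,t_1]$ we redefine $n_\pm$ as free waves, by switching off their forcing. Then
$$\|\Pi_{\le K}n_\pm\|_{L^\infty_tL^2_x}\les\beta(K):=\min(\alpha^{1/2}K,K^{1/2}).$$

Let $X^S_{0,b}$ and $X^{W\pm}_{-1/2,b}$ be the Bourgain spaces with weights $\la\sigma\ra^b$ and $\la\eta\ra^{-1/2}\la\omega\mp\eta\ra^b$.

\begin{lemma}[Local theory]\label{L:loc}
On each unit time interval meeting $[0,t_1]$,
\begin{gather*}
\|u\|_{X^S_{0,2/3}}+\|u\|_{L^4}+\|u\|_{L^6}+\|u\|_{L^2_tL^\infty_x}+\||D|^{1/2}\rho\|_{L^2}\lesssim1,\\
\|(1-\Pi_{\le K})u\|_\cG\lesssim K^{-1/2}.
\end{gather*}
On each interval of length $1/\alpha$, the total variation of $n_\pm(t,\cdot\pm\alpha t)$ in $H^{-1/2}$ is $O(\alpha)$. The waves $n_\pm$ are admissible.
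\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{CHT},
\begin{align*}
\|nu\|_{X^S_{0,-1/3}}&\lesssim\|n\|_{X^{W\pm}_{-1/2,1/3}}\|u\|_{X^S_{0,1/3}},\\
\|\partial_x(u_1\bar u_2)\|_{X^{W\pm}_{-1/2,-1/3}}&\lesssim\|u_1\|_{X^S_{0,1/3}}\|u_2\|_{X^S_{0,1/3}}.
\end{align*}
A Galilean transformation shows that these hold, with the same constants, for any wave speed. By \eqref{H}, the contraction argument of \cite{CHT} therefore applies to \eqref{R} on intervals of length $\gtrsim1$. It bounds $Vu$ in $X^S_{0,-1/3}$, and hence $u$ in $X^S_{0,2/3}$. The other bounds on $u$ are transferred from free solutions. They are the Strichartz estimates, the bilinear estimate of \cite{OT}, and Kato's smoothing estimate.

The variation bound follows from \eqref{R} and the bound on $|D|^{1/2}\rho$. Together with \eqref{H}, it controls $\|P_kn_\pm\|_{L^2_yL^\infty_I}$. This gives admissibility, because a characteristic moves a distance $1$ during $I$ and $P_k$ localizes to a unit frequency interval.
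\end{proof}

If $t_1\le3/\alpha$, the variation bound and \eqref{data} already improve \eqref{H}. So let $t_1>3/\alpha$. Choose a smooth $\psi(t)$, supported in $[0,t_1]$ and with $|\psi'|\lesssim\alpha$, that increases from $0$ to $1$ on $[0,1/\alpha]$, decreases to $0$ on $[t_1-1/\alpha,t_1]$, and equals $1$ in between. Put
$$U=\psi u,\qquad h^\flat=\chi(i\partial_t/\la D\ra)h,\qquad V^\sharp=V-V^\flat.$$
On each dyadic spatial frequency range, $\flat$ is convolution with a kernel bounded in $L^1$. Thus $V^\flat$ and $v^\flat$ inherit the bounds on $n_\pm$, and they have spectrum in $|\omega|\le2\la\eta\ra$.

With $\mathbf 1=\mathbf 1_{[0,t_1]}$ we have $(\partial_t^2-\alpha^2\partial_x^2)V=\alpha^3\partial_x^2(\mathbf 1\rho)+\partial_t(\mathbf 1\ell)$. This operator is elliptic on $|\omega|\ge\la\eta\ra$. Mikhlin's theorem and Lemma \ref{L:loc} give
\begin{equation}\label{sharp}
\|V^\sharp\|_{L^2}+\|\la D\ra^{-1}V^\sharp_t\|_{L^2}+\|V^\sharp U\|_{L^2}\lesssim\alpha^3T^{1/2},
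\end{equation}
where for the last term we use $\|V^\sharp\|_{L^3}\|U\|_{L^6}$. Consequently
\begin{equation}\label{eqU}
\cL U=V^\flat U+R,\qquad R=V^\sharp U+i\psi'u,\qquad\|R\|_{L^2}\lesssim\alpha^{3/2}T^{1/2}.
\end{equation}

Let $z_{K,J}$ be the $L^2$ norm of the part of $U$ with spectrum in
$$\{K/4\le|\xi|\le4K,\ |\lambda|\le\min(\xi^2/2,J^2)\},$$
and put $z_K=z_{K,\infty}$. If $K\ge CJ$, only the part of $U$ measured by $z_K$ contributes to $\Pi_{\le J}Q_J(\Pi_KV^\flat\cdot U)$. By Bernstein's inequality,
\begin{equation}\label{hh}
\|\Pi_{\le J}Q_J(\Pi_KV^\flat\cdot U)\|_{L^2}\les J^{1/2}\beta(K)z_K\qquad(K\ge CJ).
\end{equation}

\begin{lemma}[First bounds]\label{L:rough}
For $J,K\ge1$,
\begin{gather}
\|\Pi_{\le J}Q_J\cL U\|_{L^2}\les\beta(J)T^{1/2},\label{rough}\\
z_K\les K^{-2}\beta(K)T^{1/2},\qquad\sum_KKz_K\les\alpha^{1/2}T^{1/2},\label{roughz}\\
\|U\|_\cG\les\delta/\alpha.\label{UG}
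\end{gather}
\end{lemma}

\begin{proof}
Use \eqref{eqU}. The term $\Pi_{\le CJ}V^\flat\cdot U$ is estimated in $L^\infty_tL^2_x\times L^2_tL^\infty_x$. For the higher frequencies of $V^\flat$, sum \eqref{hh} using $z_K\lesssim K^{-4/3}T^{1/2}$, which follows from the $X^S_{0,2/3}$ bound. This proves \eqref{rough}, and \eqref{roughz} is a consequence.

For \eqref{UG}, let $\mu(y)=\int_0^{t_1}\rho(t,y\pm\alpha t)\,dt$. Then $\|\mu\|_{L^1}\lesssim T$. Integrating \eqref{R} along characteristics gives $\|\Pi_{\le K}\mu'\|_{L^2}\les\alpha^{-3/2}K$. By the Gagliardo--Nirenberg and Bernstein inequalities,
$$\|\Pi_{\le K}\mu\|_{L^\infty}\les T^{1/3}\alpha^{-1}+\alpha^{-3/2}K^{1/2}.$$
In $(1-\Pi_{\le K})\mu$, one factor of $u\bar u$ has frequency $\gtrsim K$. So this part is $O((T/K)^{1/2}\|\mu\|_{L^\infty}^{1/2})$ by Lemma \ref{L:loc}. Taking $K\sim\delta^4/\alpha$ gives $\|\mu\|_{L^\infty}\les\delta^2\alpha^{-2}$.
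\end{proof}

\section{Smoothing estimates}

A \emph{piece of size $J$} is a function $m(i\partial_t/J^2,D/J)U$, where $m$ belongs to one of finitely many fixed bounded subsets of $C_c^\infty(\Omega)$. The piece is \emph{hyperbolic} if $\Omega=\{\lambda\ne0\}$ and \emph{elliptic} if $\Omega=\{|\lambda|<\xi^2/4\}$. For dyadic $K_1$ we use the decomposition
\begin{equation}\label{YZ}
U=Y+\sum_{K>K_1}Z_K,\qquad Z_K=\Pi_KQ_{K/8}U.
\end{equation}
Each $Z_K$ is elliptic. The spectrum of $Y$ lies in $|\xi|\le\max(2K_1,16|\lambda|^{1/2})$, so its dyadic parts with $|\lambda|\sim J^2$, $J\gtrsim K_1$, are hyperbolic. We also put
$$w_j=\theta_jp_jU.$$

\begin{lemma}[Hyperbolic pieces]\label{L:hyp}
Let $U^J,\tilde U^J$ be hyperbolic pieces of size $J\ge K_0$, and let $r_j=(1-p_j)\theta_jU^J$. Then
\begin{gather}
\|\cL U^J\|_{L^2}\les\alpha J^{1/2}T^{1/2},\label{h1}\\
\sum_j\Big(\sum_l\|P_lr_j\|_{L^2}\Big)^2\les\frac{\alpha^2T}J,\qquad\sum_j\|\theta_jU^J\|_*^2\les\frac{\alpha T}J.\label{h2}
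\end{gather}
If $h$ is admissible and has spectrum in $|\omega|+|\eta|\lesssim N$, where $1\le N\lesssim J$, then
\begin{equation}\label{h3}
\|hU^J\|_{L^2}\les\alpha NJ^{-1/2}T^{1/2},\qquad\Big|\iint hU^J\overline{\tilde U^J}\Big|\les\alpha T.
\end{equation}
Finally, any piece $U^0$ of size $O(1)$ satisfies $\|\partial_xU^0\|_*\les\alpha^{1/2}T^{1/2}$.
\end{lemma}

\begin{proof}
On the spectrum of $r_j$ we have $|\sigma|\gtrsim J\la|\xi|-|j|\ra$. By Cauchy--Schwarz,
\begin{equation}\label{off}
\sum_j\Big(\sum_l\|P_lr_j\|_{L^2}\Big)^2\lesssim J^{-2}\|\cL U^J\|_{L^2}^2.
\end{equation}
Since $p_j$ involves $O(1)$ values of $l$, \eqref{rough} and \eqref{off} imply
\begin{equation}\label{l1}
\sum_j\Big(\sum_l\|P_l\theta_jU^J\|_{L^2}\Big)^2\les T.
\end{equation}

We recall the smoothing estimates of Kenig, Ponce and Vega \cite{KPV}. If $w$ vanishes for large negative $t$ and $\cL w=F_1+F_2$, then
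$$\|w_x\|_{L^\infty_xL^2_t}\lesssim\|F_1\|_{L^1_xL^2_t}+\||D|^{1/2}F_2\|_{L^1_tL^2_x}.$$
Apply this with a smooth time cutoff around each $I$. For functions of spatial frequency $\lesssim J$ we obtain
\begin{equation}\label{kpv}
\|w_x\|_\cS\lesssim\|F_1\|_\cN+(J/\alpha)^{1/2}\big(\|F_2\|_{L^2}+\alpha\|w\|_{L^2}\big).
\end{equation}

Take $w=w_j$ with $j\sim J$, $F_1=\theta_jp_j(V^\flat U)$ and $F_2=\theta_jp_jR$. The function $\Pi_{\le CJ}V^\flat$ has time frequency $O(J)$. It therefore sees only the parts $\theta_{j'}$, $j'=j+O(1)$, of a hyperbolic piece. Its contribution to $\|F_1\|_\cN$ is
$$\les(\alpha J)^{1/2}\sum_{j'=j+O(1)}\sum_l\|P_l\theta_{j'}\tilde U^J\|_{L^2}.$$
For $K>CJ$, the contribution of $\Pi_KV^\flat$ is $\les(\alpha K)^{1/2}K^{1/2}z_K$. By \eqref{roughz}, these sum to $\les\alpha T^{1/2}$. Square summing in $j$ and using \eqref{l1} and \eqref{eqU}, we find $\sum_{j\sim J}\|w_j\|_\cS^2\les\alpha T/J$. The same application of \eqref{kpv}, with $J=O(1)$, proves the assertion about $U^0$.

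Together with \eqref{off} and \eqref{bern}, this gives
\begin{equation}\label{star}
\sum_j\|\theta_jU^J\|_*^2\les\alpha T/J+J^{-2}\|\cL U^J\|_{L^2}^2.
\end{equation}
For $h$ as in the statement, the functions $h\theta_jU^J$ have finitely overlapping time frequencies. By \eqref{adm},
\begin{equation}\label{hU}
\|hU^J\|_{L^2}\les\alpha^{1/2}N\Big(\sum_j\|\theta_jU^J\|_*^2\Big)^{1/2}.
\end{equation}
Now estimate \eqref{eqU}, using \eqref{hU} and \eqref{star} for $\Pi_{\le CJ}V^\flat$, and \eqref{hh} and \eqref{roughz} for the rest of $V^\flat$. For a slightly larger hyperbolic piece $\tilde U^J$, we get
$$\|\cL U^J\|_{L^2}\les\alpha J^{1/2}T^{1/2}+\alpha^{1/2}\|\cL\tilde U^J\|_{L^2}.$$
Apply this twice and then use \eqref{rough} with $\beta(J)\le J^{1/2}$. This proves \eqref{h1}, and with it \eqref{h2} and the first part of \eqref{h3}. The integral in \eqref{h3} is
$$\les(\alpha J)^{1/2}\sum_{|j-j'|\lesssim1}\|\theta_jU^J\|_*\sum_l\|P_l\theta_{j'}\tilde U^J\|_{L^2},$$
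which is $\les\alpha T$ by \eqref{h2} and \eqref{l1}.
\end{proof}

The amplitude of the waves and the smoothing of $u$ along characteristics are measured by
\begin{equation*}
A_K=1+\max_\pm\sup_{K'\ge K}\frac{\|\Pi_{K'}n_\pm\|_\cA}{\alpha K'^{1/2}},\qquad\Sigma_K=1+\sup_{j\ge K}\alpha j\|w_j\|_\cG^2.
\end{equation*}
All our estimates remain valid when $t_1$ is replaced by an earlier time $t'>3/\alpha$. We include these choices of $t'$ in the supremum defining $\Sigma_K$. Both quantities are nonincreasing in $K$. By \eqref{H} and \eqref{h2},
\begin{equation}\label{start}
A_K\lesssim1/\alpha,\qquad\Sigma_K\les1/\alpha\qquad(K\ge K_0).
\end{equation}

\begin{lemma}[Elliptic pieces]\label{L:ell}
Let $K\ge K_0$ and $A=A_{cK}$. If $J\ge\max(1,(\alpha K)^{1/2})$, then
\begin{equation}\label{e1}
z_{K,J}\les\alpha AK^{-3/2}J^{1/2}T^{1/2}.
\end{equation}
Moreover, for each elliptic piece $Z$ of size $K$,
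\begin{equation}\label{e2}
\sum_{K'\gtrsim K}K'z_{K'}\les\alpha AT^{1/2},\qquad\|Z\|_\cG\les\delta A/K.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $J\le4K$. Since $|\sigma|\sim K^2$ on the region in question, it suffices to bound $V^\flat U+R$ there by $\alpha A(KJ)^{1/2}T^{1/2}$. This is clear for $R$. For the frequencies $\gg K$ of $V^\flat$ it follows from \eqref{hh} and \eqref{roughz}. The frequencies $\ll K$ see only a part of $U$ on which $|\sigma|\sim K^2$. By \eqref{rough}, they contribute
$$\les K^{1/2}\beta(K)\cdot K^{-2}\beta(K)T^{1/2}\le\alpha K^{1/2}T^{1/2}.$$

Let $h$ be the remaining part of $V^\flat$, so that $\|h\|_\cA\lesssim\alpha AK^{1/2}$. The product $h\Pi_{\le CJ}U$ obeys the required bound by \eqref{window}. Now consider $\Pi_{J'}U$ with $J'>CJ$. Its part with $|\lambda|\le\xi^2/2$ contributes $\|h\|_\cA J'^{1/2}z_{J'}$, which is summable by \eqref{roughz}. Its other part interacts only with time frequencies $|\omega|\gtrsim J'^2$ of $h$. Because $V_t=-\alpha v_x$ at these spatial frequencies,
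\begin{equation}\label{tail}
\|(1-Q_{cJ'})h\|_\cA\lesssim J'^{-2}\|h_t\|_\cA\lesssim\frac{\alpha K}{J'^2}\,\alpha AK^{1/2}.
\end{equation}
As $\sum_{J'>J}\alpha KJ'^{-3/2}\lesssim J^{1/2}$, this proves \eqref{e1}.

Taking $J\sim K$ and using \eqref{roughz} gives $Kz_K\les\min(\alpha A,K^{-1/2})T^{1/2}$. The first bound in \eqref{e2} follows.

For the second, invert $\cL$ on the spectrum of $Z$ by a kernel of $L^1$ norm $O(K^{-2})$, and split $V^\flat$ as above. By \eqref{window} and \eqref{UG}, $\|hU\|_\cG\les\alpha AK\cdot\delta/\alpha$. For the other terms we use that $\|F\|_\cG\lesssim K^{1/2}\|F\|_{L^2}$ when $F$ has frequency $\lesssim K$. By \eqref{adm}, \eqref{hh}, \eqref{eqU} and the first bound in \eqref{e2}, each of them is $\les\alpha^{3/2}AKT^{1/2}=\delta^3AK$.
\end{proof}

Next we estimate the part of $|U|^2$ that can drive sound waves of frequency $K$. For a large absolute constant $C$, let $\rho_K=\Pi_K\chi(i\partial_t/CK)|U|^2$.

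\begin{lemma}[The density]\label{L:den}
Let $K\ge K_0$, $A=A_{cK}$ and $\Sigma=\Sigma_{cK}$. Then $\rho_K=\rho^{\rm res}+\rho^{\rm off}+\rho^{\rm ell}$, where
\begin{gather*}
\|P_k\rho^{\rm res}\|_{L^\infty_yL^1_t}\lesssim\frac\Sigma{\alpha K},\qquad\sum_k\|P_k\rho^{\rm res}\|_{L^2_yL^1_t}^2\lesssim\frac\Sigma{\alpha K}\sum_{j\sim K}\|w_j\|_{L^2}^2,\\
\|\rho^{\rm off}\|_{L^2_yL^1_t}\les\min\big(\Sigma^{1/2}\alpha^{-1}K^{-1/2},\ \alpha^{-3/2}K^{-1}\big),\\
\|\rho^{\rm ell}\|_{L^\infty_yL^1_t}\les\frac{\delta^2A}{\alpha K},\qquad\|\rho^{\rm ell}\|_{L^2_yL^1_t}\les\alpha^{-5/2}K^{-3/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Use \eqref{YZ} with $K_1=K/16$, and write $Z=U-Y$. By \eqref{e2} and \eqref{roughz}, $\|Z\|_\cG\les\delta A/K$ and $\|Z\|_{L^2}\les K^{-3/2}T^{1/2}$. By \eqref{UG} and \eqref{start}, $U$ and $Y$ have $\cG$ norm $\les\delta/\alpha$. So the contribution $\rho^{\rm ell}$ of $Z\bar U+Y\bar Z$ has the stated bounds.

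In $|Y|^2$, only the products $\theta_jY\,\overline{\theta_{j'}Y}$ with $|j|\gtrsim K$ and $j'=j+O(1)$ contribute. Write $\theta_jY=w_j+r_j$, and let $\rho^{\rm res}$ come from the products $w_j\bar w_{j'}$. Such a product contributes to $P_k\rho^{\rm res}$ only if $j=|k|/2+O(1)$. The first two bounds follow.

Each remaining product contains a factor $r_j$. We put that factor in $L^2$ and the other in $\cG$. By \eqref{h2} and \eqref{bern},
\begin{gather*}
\sum_{|j|\sim J}\|r_j\|_{L^2}^2\les\alpha^2T/J,\\
\sum_{|j|\sim J}\big(\|w_j\|_\cG^2+\|r_j\|_\cG^2\big)\les\min(\Sigma/\alpha,\ \alpha T/J).
\end{gather*}
Apply Cauchy--Schwarz in $j$ and sum over $J\gtrsim K$.
\end{proof}

\section{Growth bound for the 1-d Zakharov system}

For a symbol $m$, let $\Lambda_h[m]$ be the integral $\iint hU\bar U\,dx\,dt$ with $m$ inserted on the Fourier side. The two copies of $U$ have frequencies $(\lambda_1,\xi_1)$ and $(\lambda_2,\xi_2)$, and we set $\omega=\lambda_1-\lambda_2$, $\eta=\xi_1-\xi_2$. Thus
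$$\Lambda_{h_t}[m]=\Lambda_h[i\omega m],\qquad\Lambda_{h_x}[m]=\Lambda_h[-i\eta m].$$

For an integer $j\ge K_0$ we use two kinds of weight. The \emph{window weight} is $g=\theta_j^2$. The \emph{base weight} is $g=\chi(\lambda/j^2)$, which we use only when $j\le B$. In both cases put
$$f(\lambda)=-\frac1j\int_\lambda^\infty g,\qquad f^{[1]}=\frac{f(\lambda_1)-f(\lambda_2)}{\lambda_1-\lambda_2}.$$
Then $\|f\|_{L^\infty}\sim1$ for the window weight and $\|f\|_{L^\infty}\sim j$ for the base weight. For the window weight, we also put
$$\gamma=\theta(|\xi|/2-j),\qquad\vartheta=Q_{j/10}^2,\qquad a(\lambda,\xi)=\xi\,\theta_j^2p_j^2+\xi\,\gamma^2\vartheta.$$
Note that $\gamma^2=g(\xi^2/4)$.

Finally, fix a bounded nondecreasing function $\Phi$ such that $\Phi'$ is Schwartz, $\Phi'\ge1$ on $[-1,1]$, and $\widehat{\Phi'}$ is supported in $[-1,1]$. Let $\phi(t,x)=\Phi(x-s\alpha t-y_0)$, with $s=\pm1$ and $y_0\in\mathbb R$.

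The following cancellations are proved in the appendix.

\begin{lemma}[Multilinear estimates]\label{L:mult}
Let $j\ge K_0$ and $A=A_{cj}$.
\begin{enumerate}
\item For either weight, $\big|\Lambda_{v^\flat}[\eta(jf^{[1]}-g(\eta^2/4))]\big|\les j\alpha^2A^2T$.
\item For the window weight, uniformly in $s$ and $y_0$,
$$\big|\Lambda_{\phi V^\flat}[\eta g(\eta^2/4)-a(\lambda_1,\xi_1)+a(\lambda_2,\xi_2)]\big|\les j\alpha^2AT.$$
\end{enumerate}
\end{lemma}

It is essential that the second bound is linear in $A$.

\begin{lemma}[Morawetz estimate]\label{L:mor}
For $K\ge K_0$, $\Sigma_K\les1+\delta^2(A_{cK}+\Sigma_{cK})$.
\end{lemma}

\begin{proof}
Fix $j\ge K$, and write $A=A_{cj}$, $\Sigma=\Sigma_{cj}$. Call a term \emph{negligible} if it is $\les(j/\alpha)(1+\delta^2(A+\Sigma))$. We must show that $j^2\|w_j\|_\cG^2$ is negligible.

The local momentum identity reads
\begin{multline}\label{mom}
\iint\big(2\phi_x|w_x|^2-\tfrac12\phi_{xxx}|w|^2+\phi_t\operatorname{Im}(\bar ww_x)\big)\\
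=-\operatorname{Re}\la\cL w,2\phi w_x+\phi_xw\ra.
\end{multline}
We apply it to $w=mU$ for $m=\theta_jp_j$ and for $m=\gamma Q_{j/10}$, and add the results.

\emph{The left side.} Since $w_j$ has spatial spectrum in two intervals of bounded length at $\pm j$,
$$|w_j(t,x)|^2\lesssim j^{-2}\int\la z\ra^{-2}|\partial_xw_j(t,x-z)|^2\,dz.$$
Hence $j^2\|w_j\|_\cG^2\lesssim\sup_{s,y_0}\iint\phi_x|\partial_xw_j|^2$. The other two terms for $w_j$ are $O((1+\alpha j)\|w_j\|_\cG^2)$. The constants here are absolute, so these terms can be absorbed. For the second choice of $m$, $w$ is $\gamma$ applied to an elliptic piece. By \eqref{e2} and \eqref{start}, its whole left side is $\les\delta^2A^2\lesssim\delta^2A/\alpha$, which is negligible.

\emph{Commutators.} The right side of \eqref{mom} equals
$$-\operatorname{Re}\la\cL U,\,2\phi m^2U_x+E\ra,\qquad E=2[m,\phi]w_x+m(\phi_xw).$$
The kernel of $m$ has bounded first moments, so $\|E\|_{L^p_yL^2_t}\lesssim j\|w\|_\cG$ for $p=1,2$. The spectrum of $E$ is within distance $O(1)$ of the support of $m$. For the first choice of $m$, \eqref{h1} gives
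$$|\la\cL U,E\ra|\les j\|w_j\|_\cG\cdot\alpha j^{1/2}T^{1/2}.$$
By Young's inequality, this is absorbed up to a negligible term. For the second choice, \eqref{e2} gives $|\la\cL U,E\ra|\les\delta A\cdot j\delta A$, which is negligible by \eqref{start}.

\emph{The main term.} It remains to bound $-2\operatorname{Re}\la\cL U,i\phi\,aU\ra$ from above. Insert \eqref{eqU}. The term $V^\sharp U$ contributes $O(j\alpha^3T)$. The term $i\psi'u$ contributes $O(j)$, by pairing $L^1_tL^2_x$ with $L^\infty_tL^2_x$. The term $V^\flat U$ gives $-\Lambda_{\phi V^\flat}[ia(\lambda_1,\xi_1)-ia(\lambda_2,\xi_2)]$. By Lemma \ref{L:mult}(2) and \eqref{sharp}, this differs by a negligible amount from
\begin{equation}\label{two}
-\iint\phi\,(\gamma V)\,\gamma\partial_x|U|^2-\iint h'\,\partial_x|U|^2,\qquad h'=\gamma[\gamma,\phi]V^\flat.
\end{equation}

The function $h'$ has spectrum in $|\eta|=2j+O(1)$, $|\omega|\lesssim j$. It satisfies $\|h'\|_{L^p_yL^\infty_t}\les(\alpha j)^{1/2}$ for $p=1,2$. By Lemma \ref{L:den}, the second term of \eqref{two} is
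$$\les j(\alpha j)^{1/2}\Big(\frac{\Sigma+A}{\alpha j}+\frac{\Sigma^{1/2}}{\alpha j^{1/2}}\Big)\lesssim\alpha^{1/2}(\Sigma+A)\frac j\alpha,$$
so it is negligible.

For the first term, the wave equations in \eqref{R} give
\begin{equation}\label{wavemom}
\alpha^2\iint\phi\,(\gamma V)\,\gamma\partial_x|U|^2=\sum_\pm\pm\iint(\partial_t\pm\alpha\partial_x)(\psi^2\phi)\,(\gamma n_\pm)^2.
\end{equation}
Here $\pm(\partial_t\pm\alpha\partial_x)\phi=\alpha(1\mp s)\phi_x\ge0$. By \eqref{H}, the terms containing $(\psi^2)'$ are $\les\alpha j$ in absolute value. So the first term of \eqref{two} is bounded above by a negligible quantity. Taking the supremum over $s$ and $y_0$ completes the proof.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{L:amp}
There is an absolute constant $C_0$ such that, if $C_2$ is large enough, then $A_K+\Sigma_K\les1$ for all $K\ge K_*:=e^{C_0\sqrt L}$.
\end{lemma}

\begin{proof}
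Integrate \eqref{R} along characteristics. By \eqref{data} and Lemma \ref{L:loc}, for $K\ge K_0$,
\begin{equation}\label{char}
\Pi_Kn_\pm(t_1,y\pm\alpha t_1)=\mp\tfrac12\alpha^2\partial_y\int\rho_K(t,y\pm\alpha t)\,dt+\Pi_Ke_\pm(y),
\end{equation}
where $\|e_\pm\|_{H^{-1/2}}\lesssim\alpha$. The same formula holds at earlier times $t'>3/\alpha$. For $t'\le3/\alpha$, only the last term is present.

We estimate $\rho^{\rm res}$ and $\rho^{\rm ell}$ in $L^\infty_y$ on each of the $O(K)$ unit frequency intervals. We estimate $\rho^{\rm off}$ and $e_\pm$ in $L^2_y$, using Bernstein's inequality. Lemma \ref{L:den} then gives $A_K\les\Sigma_{cK}+\delta^2A_{cK}$. Combining this with Lemma \ref{L:mor}, we find that $\Xi_K=A_K+\Sigma_K$ satisfies
$$\Xi_K\le B^C(1+\delta^2\Xi_{cK})\qquad(K\ge K_0).$$
Take $C_2$ so large that $B^C\delta^2\le B^{-1}\le e^{-\sqrt L}$. Starting from \eqref{start}, iterate $\lceil\sqrt L\rceil$ times. The initial bound $1/\alpha=e^L$ is cancelled, and the frequency threshold grows by a factor $c^{-\lceil\sqrt L\rceil}$.
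\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $j_*=\lceil K_*/c\rceil$, and choose $C_1$ so that $j_*\le B^{1/2}$. Take either the base weight with $j=j_*$ or a window weight with $j\ge j_*$. By Lemma \ref{L:amp}, $A_{cj}\les1$. Define
$$\cE(t)=\frac1{\alpha j}\sum_\pm\int n_\pm\,g(D^2/4)n_\pm\,dx.$$

\emph{Almost conservation.} By \eqref{R},
$$\cE'=\frac1j\int(\ell-V_t)\,g(D^2/4)\rho\,dx+\frac1{\alpha j}\int\ell\,g(D^2/4)V\,dx.$$
Multiply by $\psi^2$ and integrate. By \eqref{data}, \eqref{H} and \eqref{sharp}, we obtain
\begin{equation}\label{en1}
-\int(\psi^2)'\cE\,dt=-\frac1j\Lambda_{V^\flat_t}[g(\eta^2/4)]+O(B^C\alpha^3T).
\end{equation}

On the other hand, $\operatorname{Im}\la\cL U,fU\ra=0$, since $\sigma f(\lambda)$ is real. The kernel of $f(i\partial_t)$ is $O(|t|^{-2})$ for $|t|\ge1$, so $|\la\psi'u,fU\ra|\lesssim\|f\|_{L^\infty}$. Thus \eqref{eqU} and \eqref{sharp} give
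\begin{equation}\label{en2}
\Lambda_{V^\flat_t}[f^{[1]}]=2\operatorname{Im}\la V^\flat U,fU\ra=O(\|f\|_{L^\infty})+O(B^C\alpha^3T).
\end{equation}

Combine \eqref{en1} and \eqref{en2}, and substitute $V^\flat_t=-\alpha v^\flat_x+(\mathbf 1\ell)^\flat$. The symbol $jf^{[1]}=\int_0^1g(\lambda_1-\tau\omega)\,d\tau$ is an average of time translations of bounded total mass. So $\ell$ contributes $O(\alpha^{7/2}T)$. Lemma \ref{L:mult}(1) handles $v^\flat$, and we arrive at
$$-\int(\psi^2)'\cE\,dt\lesssim\|f\|_{L^\infty}+B^C\delta^6.$$
We take $C_2$ large enough that the last term is at most $1$.

The left side is an average of $\cE$ over $[t_1-1/\alpha,t_1]$ minus an average over $[0,1/\alpha]$. By Lemma \ref{L:loc}, $\cE^{1/2}$ varies by $O(\alpha^{1/2})$ on each of these intervals, and $\cE(0)\lesssim\alpha$. Hence $\cE(t_1)\lesssim\|f\|_{L^\infty}$. The weights together cover all frequencies, so
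$$\|P_kn_\pm(t_1)\|_{L^2}^2\lesssim\alpha(j_*^2+|k|)\lesssim B\alpha\la k\ra.$$
For small $\alpha$, this improves the first bound in \eqref{H} by a factor $\frac12$.

\emph{The $H^{-1/2}$ norm.} By \eqref{H}, the frequencies below $\alpha^{-3/4}$ contribute $\les\alpha^{1/8}$. For $K\ge\alpha^{-3/4}$, use \eqref{char} and Lemmas \ref{L:den} and \ref{L:amp}. The resonant parts contribute $\les\alpha^3T=\delta^6$ to the square of the norm. The other parts of $\rho_K$ contribute $\les\alpha^{1/2}K^{-1/2}+\alpha^{-1/2}K^{-1}$ to the norm. Thus
$$\|n_\pm(t_1)\|_{H^{-1/2}}\les\delta^3+\alpha^{1/8},$$
and the norm is at most $\frac12$ if $C_2$ is large and $\alpha$ is small.

\emph{Conclusion.} By continuity, \eqref{H} holds on all of $[0,T]$. Undoing the scaling, we have in the original variables
$$\|n_\pm(t)\|_{H^{-1/2}}\lesssim B/\alpha\qquad\text{for }0\le t\le\delta^6/\alpha.$$
Since $\partial_tn=-\partial_x(n_+-n_-)+n_{1L}$, the same bound holds for $\|\partial_tn\|_{H^{-3/2}}$. Given a large $t$, choose $\alpha$ with $\delta^6/\alpha=t$. Then $L\le2\log t$, and $B/\alpha=B^{1+6C_2}t\le te^{C\sqrt{\log t}}$. Bounded times are covered by a fixed $\alpha=\alpha(\cD)$.
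\end{proof}

\appendix
\section{Proof of the multilinear estimates}

We prove Lemma \ref{L:mult}. Throughout, $A=A_{cj}$. A subscript $1$ or $2$ on a symbol means evaluation at $(\lambda_1,\xi_1)$ or $(\lambda_2,\xi_2)$.

Call $h$ a \emph{$j$-wave} if it is admissible, has spectrum in $|\omega|+|\eta|\lesssim j$, and satisfies
$$h_t=\alpha jh'+\alpha^2jh'',\qquad h'\text{ admissible},\qquad\|h''\|_{L^2}\les T^{1/2},$$
where $h'$ and $h''$ obey the same spectral restriction. By \eqref{R} and Lemma \ref{L:loc}, both $\Pi_{\le Cj}v^\flat$ and $\phi\Pi_{\le Cj}V^\flat$ are $j$-waves. Call a symbol $m$ \emph{acceptable} if $|\Lambda_h[m]|\les j\alpha^2AT$ for every $j$-wave $h$.

\subsection*{Two basic estimates}
Let $J\gtrsim j$. A symbol is \emph{tame} if it is an average, of total mass $O(1)$, of products $m(\eta)m'(\lambda_1,\xi_1)m''(\lambda_2,\xi_2)$. Here we require that $m(D)$ preserve $j$-waves uniformly, and that $m'U$ and $m''U$ be translates of hyperbolic pieces of size $J$. For tame $m$, \eqref{h1} and \eqref{h3} give
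\begin{equation}\label{tame}
|\Lambda_h[m\sigma_1]|+|\Lambda_h[m\sigma_2]|+|\Lambda_h[m\omega]|\les j\alpha^2T.
\end{equation}
Indeed, the first two terms are $\les\alpha jJ^{-1/2}\cdot\alpha J^{1/2}T$. In them, the factor carrying $\sigma_i$ may be multiplied by any bounded symbol. The third term is $\les\alpha j\cdot\alpha T+\alpha^2j\|h''\|_{L^2}\|U\|_{L^4}^2$.

Next apply \eqref{YZ} to the first copy of $U$, with $K_1$ a large multiple of $j$. If that copy is $Z_K$, the second copy also lies in the region measured by $z_K$. Suppose the symbol is $\eta$ times an average of products of bounded symbols in $\lambda_1$ and in $\lambda_2$, possibly times $g(\eta^2/4)$. By \eqref{adm}, \eqref{roughz} and \eqref{e2}, all the $Z_K$ together contribute
\begin{equation}\label{ellrem}
\les j\cdot\alpha^{1/2}j^{3/2}\sum_{K>K_1}z_K^2\les\alpha^2j^{1/2}AT.
\end{equation}

\subsection*{The main cancellation}
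We claim that
$$m_*=(1-\vartheta_1)\,\eta\,\big(g(\lambda_1)-g(\eta^2/4)\big)$$
is acceptable for either weight. By \eqref{ellrem}, we may localize $(\lambda_1,\xi_1)$, and hence $(\lambda_2,\xi_2)$, to hyperbolic pieces of size $J\gtrsim j$. We use the identity
\begin{equation}\label{alg}
4\eta(\lambda_1-\eta^2/4)=(\xi_1-3\xi_2)\sigma_1+(3\xi_1-\xi_2)(\sigma_2+\omega).
\end{equation}
It remains to examine the divided difference
$$G=\frac{g(\lambda_1)-g(\eta^2/4)}{\lambda_1-\eta^2/4}=\frac1{2\pi}\int_0^1\!\!\int\widehat{g'}(s)\,e^{is\tau\lambda_1}e^{is(1-\tau)\eta^2/4}\,ds\,d\tau.$$
We have $\int\la s\ra|\widehat{g'}(s)|\,ds\lesssim1/j$. On each unit frequency interval, the kernel of $e^{isD^2/4}$ has $L^1$ norm $O(\la s\ra)$. So for $J\sim j$, the localized symbols $\xi_iG$ are tame. For $J\gg j$ we have $G=-g(\eta^2/4)/(\lambda_1-\eta^2/4)$, and a geometric series shows that the localized symbols $J\xi_iG$ are tame. The claim now follows from \eqref{alg} and \eqref{tame}, after summing in $J$.

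\begin{proof}[Proof of Lemma \ref{L:mult}(1)]
\emph{Frequencies $\lesssim j$.} Let $h=\Pi_{\le Cj}v^\flat$. Since $|\omega|\lesssim j$, we have $jf^{[1]}=g(0)$ on the support of $\vartheta_1$. The symbol therefore equals
$$m_*+(1-\vartheta_1)\,\eta\,\big(jf^{[1]}-g(\lambda_1)\big)+\vartheta_1\,\eta\,\big(g(0)-g(\eta^2/4)\big).$$
The second term is supported in $|\lambda_1|\sim j^2$. It is acceptable by \eqref{ellrem} and \eqref{tame}, because
$$jf^{[1]}-g(\lambda_1)=-\omega\int_0^1(1-\tau)g'(\lambda_1-\tau\omega)\,d\tau.$$
In the third term, $|\eta|\ge2j-2$ and $|\lambda_i|\le j^2/25$. So one copy of $U$ has $|\xi|\ge j/2$ and $|\lambda|\le\xi^2/2$. By \eqref{window} and \eqref{e2}, this term contributes
$$\les j\cdot\alpha Aj\cdot T^{1/2}\sum_{K\gtrsim j}z_K\les j\alpha^2A^2T.$$

\emph{Frequencies $K>Cj$.} Here $g(\eta^2/4)=0$. We must prove $\sum_K|I_K|\les\alpha^3A^2T$, where
\begin{equation}\label{IK}
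I_K=\alpha\Lambda_{\Pi_Kv^\flat}[\eta f^{[1]}]=\Lambda_{\Pi_KV^\flat}[f(\lambda_1)-f(\lambda_2)].
\end{equation}

Suppose $\max(1,(\alpha K)^{1/2})\le J\le cK$. Let $F_1,F_2$ be obtained from $Q_JU$ by bounded multipliers in $\lambda$, and let $h$ have spatial frequency $\sim K$. Then
\begin{equation}\label{raman}
\Big|\iint hF_1\bar F_2\Big|\les\|h\|_\cA\,\alpha AK^{-3/2}JT.
\end{equation}
To see this, note that one factor has spatial frequency $\gtrsim K$. By \eqref{e1}, its $L^2$ norm is $\les\alpha AK^{-3/2}J^{1/2}T^{1/2}$. By \eqref{window}, the product of $h$ with the other factor has $L^2$ norm
$$\lesssim\|h\|_\cA\Big(J^{1/2}T^{1/2}+\sum_{J'>CJ}J'^{1/2}z_{J'}\Big)\les\|h\|_\cA J^{1/2}T^{1/2}.$$

Let $J_K=\max(4j,(\alpha K)^{1/2})$, rounded up to a dyadic number. First replace both copies of $U$ by $Q_{J_K}U$. Applying \eqref{raman} to the two expressions in \eqref{IK} gives the bound
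$$\les\min\big(\alpha^3J_K/j,\ \alpha^2J_K/K\big)A^2T.$$
There are $O(L)$ dyadic values $K\le j/\alpha$, and for them $J_K\sim j$, so we use the first bound. For $K>j/\alpha$, the second bound sums to $O(\alpha^3A^2T)$.

In the remaining terms, $\max|\lambda_i|\sim J^2$ for a dyadic $J>J_K$. The function $f$ is constant on each of the half-lines $\pm\lambda\ge2j^2$. So $f(\lambda_1)\ne f(\lambda_2)$ forces $|\omega|\gtrsim J^2$, and in particular $J^2\lesssim K$. By \eqref{tail} and \eqref{raman}, such a term is $\les\alpha^3A^2T/J$. The sum over $J>J_K$ and $K\gtrsim j^2$ is $\les L\alpha^3A^2T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:mult}(2)]
\emph{Frequencies $K>Cj$.} The contribution of $\phi\Pi_KV^\flat$ contains $aU$ as one factor. The other factor lies in the region measured by $z_K$. By \eqref{h2} and \eqref{roughz}, $\|aU\|_*\les(\alpha jT)^{1/2}$. So \eqref{adm} and \eqref{e2} bound the total by
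$$\sum_{K>Cj}\alpha^{1/2}K\,\|aU\|_*\,z_K\les\alpha^2j^{1/2}AT.$$

\emph{Frequencies $\lesssim j$.} Let $h=\phi\Pi_{\le Cj}V^\flat$. Put $q=\xi\theta_j^2p_j^2$ and $b(\xi)=\xi g(\xi^2/4)$. The symbol equals
$$-m_*-(q_1-q_2-\eta g_1)+b(\xi_2)(\vartheta_2-\vartheta_1)+\vartheta_1\big(b(\eta)-b(\xi_1)+b(\xi_2)\big).$$
The second term is supported in $|\lambda_1|\sim j^2$, and its elliptic part is covered by \eqref{ellrem}. On the hyperbolic part, write
$$q_1-q_2-\eta g_1=\xi_2(g_1-g_2)-\xi_1g_1(1-p_j(\xi_1)^2)+\xi_2g_2(1-p_j(\xi_2)^2).$$
The first summand is $\omega$ times a tame symbol. On the supports of the other two, $|\sigma_1|\gtrsim j$ and $|\sigma_2|\gtrsim j$ respectively. So \eqref{tame} applies to all three. The third term of the symbol is also $\omega$ times a tame symbol.

It remains to treat $\vartheta_1(b(\eta)-b(\xi_1)+b(\xi_2))$, in which $|\lambda_i|\le j^2/25$. Use \eqref{YZ} with $K_1$ a large absolute constant, and assume $j\gg K_1$. Each copy of $U$ may then be replaced by $U^0+U'$. Here $U^0$ is a piece of size $O(1)$, and $U'$ is the sum of the $Z_K$ and of $O(\log j)$ hyperbolic pieces.

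By \eqref{h2} and Cauchy--Schwarz, each of these hyperbolic pieces has $*$-norm $\les\alpha^{1/2}T^{1/2}$. Also $\|Z_K\|_*\lesssim K^{1/2}z_K$. With \eqref{roughz} and Lemma \ref{L:hyp}, this gives
\begin{equation}\label{low}
\|U'\|_*+\|\partial_xU^0\|_*\les\alpha^{1/2}T^{1/2}\log j.
\end{equation}

Recall that $b$ is odd, is supported in $|\xi|=2j+O(1)$, and has derivatives of size $O(j)$. There are three cases.

If both factors are $U^0$, the symbol vanishes.

If both factors are $U'$, we treat $b(\eta)$, $b(\xi_1)$ and $b(\xi_2)$ separately. In each term, one factor has $|\xi|\ge j/2$, and we put it in $L^2$. We put the other in the $*$-norm. For each unit frequency interval of this other factor, only $O(1)$ of the functions $P_kh$ contribute. By admissibility, \eqref{low} and \eqref{e2}, each term is
\begin{equation}\label{last}
\les j\,(\alpha j)^{1/2}\cdot\alpha^{1/2}T^{1/2}\log j\cdot\sum_{K\gtrsim j}z_K\les\alpha^2j^{1/2}(\log j)AT.
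\end{equation}

Finally, suppose exactly one factor is $U^0$. As $b$ is odd, we may assume it is the second. Then $b(\xi_2)=0$, and
$$b(\xi_1-\xi_2)-b(\xi_1)=-\xi_2\int_0^1b'(\xi_1-\tau\xi_2)\,d\tau.$$
The integral has size $O(j)$, is smooth on the unit scale, and is supported in $|\xi_1|=2j+O(1)$. Separate its variables by a Fourier series. The factor $\xi_2$ turns $U^0$ into $\partial_xU^0$, so \eqref{low} again gives the bound \eqref{last}.
\end{proof}

\end{document}
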